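\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ins}{ins}
\DeclareMathOperator{\id}{id}
\newcommand{\fS}{\mathfrak{S}}

\title{A short proof of the lattice congruence theorem\\ for alternating pipe dreams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
N. Cartier proved that the strongly acyclic pipe dreams on an alternating shape realize a lattice quotient of a weak order interval. We give a short, self-contained proof of this theorem. It rests on one extremal argument about pipes, one observation about flips, and a local test for congruences. The same flips give a short proof that acyclic pipe dreams on a complete shape are strongly acyclic.
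\end{abstract}

\tableofcontents

\section*{Introduction}

The pipe dreams of N. Bergeron and S. Billey \cite{BergeronBilley} are the basic examples of facets of the subword complexes of A. Knutson and E. Miller \cite{KnutsonMiller}. Their contacts define a directed graph on the pipes, and V. Pilaud \cite{Pilaud} found families of pipe dreams for which the linear extensions of these graphs form the classes of a congruence of the weak order. N. Bergeron, N. Cartier, C. Ceballos and V. Pilaud \cite{BCCP} obtained such a congruence of~$[\id,\omega]$ from the triangular pipe dreams with any exit permutation~$\omega$, and conjectured the same for all alternating words in finite Coxeter groups. N. Cartier \cite[Thm.~2.4]{Cartier} settled type~A by means of pipe dreams on alternating shapes.

The proof in \cite{Cartier}, which is the only one we know, follows the plan of \cite{BCCP}. It imports from the theory of subword complexes the fact that the linear extensions partition~$[\id,\omega]$. It compares two elbows by induction on the rectangle that they span, which requires finding out when this rectangle lies in the shape, and deduces a statement on three pipes. A second induction extends this statement from arcs to paths, so that a theorem of A. Bj\"orner and M. Wachs \cite{BjornerWachs} shows the classes to be intervals. A third induction, with five cases, shows that the endpoints of these intervals vary monotonically.

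Our aim is to prove the same theorem with much less. The rectangles are replaced by the choice of one extremal pipe, which would have to cross another pipe twice. The partition comes from a count. The study of intervals and of their endpoints disappears, and we never need to consider a path in a contact graph. Only textbook facts on the weak order are used without proof.

In Section~\ref{sec:definitions}, we recall the definitions and prove three lemmas. The lemma on flips is a reversible form of \cite[Lem.~2.3]{Cartier}; the link between flips and weak order covers already appears in \cite{PilaudStump,BCCP}. The lemma on three pipes is a form of \cite[Lem.~1.10]{Cartier}. What changes is its proof, although forbidding a double crossing and locating the middle pipe by its endpoints are both ideas found in \cite[Sec.~2.3]{BCCP}.

In Section~\ref{sec:lattice}, we prove the partition and the congruence. We use a variant of a lemma of G. Gr\"atzer \cite{Gratzer}, closely related to the forcing in polygons of N. Reading \cite{Reading}, in which the classes are not assumed to be intervals. It leaves us with one square and one hexagon to check, the same configurations that occur inside the induction of \cite[Prop.~2.8]{Cartier}.

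Section~\ref{sec:complete} is not needed for the main theorem. It reproves the results of \cite{Cartier} on complete shapes, which also follow from a general theorem of D. Jahn and C. Stump \cite[Thm.~3.1]{JahnStump}.

\section{Definitions}
\label{sec:definitions}

\subsection{The weak order}

We write~$\omega\in\fS_n$ as the word~$\omega(1)\cdots\omega(n)$. A pair~$(p,q)$ with~$p<q$ is an \emph{inversion} of~$\omega$ if~$q$ comes before~$p$ in this word, and a \emph{noninversion} otherwise. The inversions form the set~$\inv(\omega)$, of size~$\ell(\omega)$. Inclusion of inversion sets defines the \emph{weak order}.

The following facts are classical \cite[Ch.~3]{BjornerBrenti}. The weak order is a lattice, so~$[\id,\omega]$ is a sublattice. Its covers are the relations~$UpqV\lessdot UqpV$ with~$p<q$. Write~$\tau_i=(i\;\,i+1)$. If~$i\neq j$ and both~$\pi\tau_i$ and~$\pi\tau_j$ cover~$\pi$ (resp.\ are covered by~$\pi$), then their join (resp.\ meet) is~$\pi\tau_i\tau_j$ when~$|i-j|>1$, and~$\pi\tau_i\tau_j\tau_i$ when~$|i-j|=1$.

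\subsection{Shapes and pipe dreams}

A cell of the square grid is named after its southwest corner~$(x,y)$.

\begin{defi}[\cite{Cartier}]
Take two paths of~$n$ south or east steps: a \emph{starting path}~$s_0,\dots,s_n$ with~$s_0=(0,0)$ and, northeast of it, an \emph{ending path}~$e_0,\dots,e_n$ with~$e_0=(t,t)$. Join~$s_0$ to~$e_0$ by a staircase~$(NE)^t$ and~$s_n$ to~$e_n$ by a staircase~$(EN)^b$, where~$t,b\geqslant0$. A connected set~$F$ of cells bounded by four such paths is an \emph{alternating shape}.
\end{defi}

The points~$s_d$ and~$e_d$ lie on the line~$x-y=d$, and~$F$ consists of the cells~$(x,y)$ in the half-open segments~$[s_d,e_d)$ for~$0\leqslant d\leqslant n$. The cells of~$F$ with~$0<x-y<n$ are called \emph{inner}.

\begin{defi}[\cite{Cartier}]
A \emph{pipe dream} on~$F$ places in each inner cell either a \emph{cross}, joining west to east and south to north, or a \emph{contact}, joining west to north and south to east. The other cells carry the single elbow that avoids the staircase. This draws~$n$ \emph{pipes} running north and east, numbered~$1,\dots,n$ along the starting path. Their order along the ending path is the \emph{exit permutation}. The pipe dream is \emph{reduced} if no two pipes cross twice.
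\end{defi}

Let~$\Pi_F(\omega)$ be the set of reduced pipe dreams on~$F$ with exit permutation~$\omega$. We call~$\omega$ \emph{sortable} on~$F$ if this set is nonempty. Since~$s_d$ and~$e_d$ move weakly southeast as~$d$ grows, we have two geometric facts.
\begin{itemize}
\item[(G1)] A cell lying strictly between two cells of~$F$ in a row or in a column is an inner cell of~$F$.
\item[(G2)] The first cells of the pipes~$1,\dots,n$ move weakly southeast in this order, and so do the last cells of the pipes~$\omega(1),\dots,\omega(n)$.
\end{itemize}

Now sweep the cells by increasing~$x+y$, and list the pipes from northwest to southeast along the advancing front. The list begins as~$\id$ and ends as~$\omega$. The pipes entering an inner cell from the west and from the south are consecutive in the list, in this order. A cross exchanges them, and nothing else changes the list. This gives two more facts.
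\begin{itemize}
\item[(S1)] Two pipes cross an odd number of times if and only if they form an inversion of~$\omega$. Hence a pipe dream is reduced if and only if it has~$\ell(\omega)$ crosses.
\item[(S2)] In a reduced pipe dream, let~$p$ enter a cell from the west and~$q$ from the south. They cross in this cell or later if and only if~$q$ comes before~$p$ in~$\omega$.
\end{itemize}

\subsection{Contact graphs and flips}

\begin{defi}[\cite{Cartier}]
The \emph{contact graph}~$P^\#$ of~$P\in\Pi_F(\omega)$ has an arc~$p\to q$ whenever some contact has northwest pipe~$p$ and southeast pipe~$q$. Adding an arc~$p\to q$ for each noninversion~$(p,q)$ of~$\omega$ gives the \emph{extended contact graph}~$P^\natural$. We call~$P$ \emph{acyclic} if~$P^\#$ is acyclic, and \emph{strongly acyclic} if~$P^\natural$ is. The strongly acyclic elements of~$\Pi_F(\omega)$ form the set~$\Sigma_F(\omega)$, and the linear extensions of~$P^\natural$ form the set~$\lin(P)$.
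\end{defi}

We say that~$\pi\in\fS_n$ and~$P$ are \emph{compatible} if~$p$ comes before~$q$ in~$\pi$ for every arc~$p\to q$ of~$P^\#$. Thus~$\lin(P)$ is the set of permutations~$\pi\leqslant\omega$ compatible with~$P$, and it is nonempty exactly when~$P\in\Sigma_F(\omega)$.

Let~$p$ and~$q$ be two pipes that cross in~$P\in\Pi_F(\omega)$, with either~$p<q$ or~$p>q$. A \emph{flip} exchanges their cross with one of the contacts between them. The two pipes then trade their portions between these two cells. They still meet in the same cells, and the other pipes do not move. The exit permutation and the number of crosses are unchanged, so the result is in~$\Pi_F(\omega)$ by~(S1).

The contacts between~$p$ and~$q$ point from the smaller label to the larger before the cross, and the other way after it. Hence exactly one position of the cross, their first or their last meeting, leaves no arc~$q\to p$. We denote by~$P^{pq}$ the pipe dream with the cross in that position. It depends only on~$P$, $p$ and~$q$, and it may equal~$P$.

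\begin{lemma}\label{lem:swap}
Let~$p$ and~$q$ cross in~$P\in\Pi_F(\omega)$. If~$UpqV$ is compatible with~$P$, then~$UqpV$ is compatible with~$P^{qp}$, and~$(P^{qp})^{pq}=P$.
\end{lemma}

\begin{proof}
In~$P^{qp}$, all contacts between~$p$ and~$q$ point from~$q$ to~$p$. In any other contact, the flip can only replace~$p$ by~$q$ or~$q$ by~$p$. This is harmless, as every other letter comes before both or after both. Finally, $P^\#$ has no arc~$q\to p$, so~$(P^{qp})^{pq}=P^{pq}=P$.
\end{proof}

We come to the geometric step. A pipe \emph{passes northwest} of a cell~$c$ if it avoids~$c$ but visits a cell due west of~$c$ and a cell due north of~$c$. It \emph{passes southeast} of~$c$ if it avoids~$c$ but visits a cell due south and a cell due east of~$c$.

\begin{lemma}\label{lem:hook}
Let~$\pi$ be compatible with~$P\in\Pi_F(\omega)$. A pipe~$q$ that passes northwest (resp.\ southeast) of a contact comes before (resp.\ after) both pipes of this contact in~$\pi$.
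\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!20] (0,0) rectangle (4,1);
\fill[gray!20] (3,1) rectangle (4,4);
\draw[gray, very thin] (0,0) grid (4,4);
\draw[very thick, rounded corners=5pt, red] (0.5,-0.4) node[below] {$q$} -- (0.5,1.5) -- (1.5,1.5) -- (1.5,3.5) -- (4.4,3.5);
\draw[very thick, rounded corners=5pt, blue] (-0.4,0.5) node[left] {$u$} -- (3.5,0.5) -- (3.5,4.4);
\node at (0.78,0.2) {\small $c_1$};
\node at (3.78,0.2) {\small $c$};
\node at (3.78,3.2) {\small $c_2$};
\end{tikzpicture}
\caption{In the proof of Lemma~\ref{lem:hook}, the extremal pipe~$u$ crosses~$q$ twice.}
\label{fig:hook}
\end{figure}

\begin{proof}
Let~$C$ be the set of contacts that~$q$ passes northwest of. Among the pipes of these contacts, let~$u$ be the earliest in~$\pi$. Then~$u\neq q$; suppose that~$u$ comes before~$q$. The southeast pipe of a contact is the later of the two in~$\pi$, so
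\[
\text{$u$ is never the southeast pipe of a contact in~$C$ or of a contact with~$q$.} \tag{$*$}
\]
Choose~$c\in C$ on pipe~$u$. By~$(*)$, this pipe enters~$c$ from the west and leaves it to the north. Let~$c_1$ be the last cell of~$q$ in the row of~$c$, and~$c_2$ the first cell of~$q$ in the column of~$c$ (Figure~\ref{fig:hook}). Pipe~$q$ leaves~$c_1$ to the north and enters~$c_2$ from the west. It therefore passes northwest of every cell strictly between~$c_1$ and~$c$ or between~$c$ and~$c_2$, and these are inner cells of~$F$ by~(G1).

Follow~$u$ backwards from~$c$ towards~$c_1$, and forwards from~$c$ towards~$c_2$. In either direction, a first turn at or before~$c_i$ would be a southeast elbow forbidden by~$(*)$. So~$u$ runs straight through~$c_1$ and~$c_2$, and crosses~$q$ in both. This contradicts the fact that~$P$ is reduced.

For the southeast case, exchange rows with columns and read~$\pi$ backwards.
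\end{proof}

\begin{lemma}\label{lem:three}
Let~$\pi$ be compatible with~$P\in\Pi_F(\omega)$, and let~$p<q<r$ be pairwise crossing pipes. If~$q$ lies between~$p$ and~$r$ in~$\pi$, in either direction, then there is no contact between~$p$ and~$r$.
\end{lemma}

\begin{proof}
Suppose that~$c$ is such a contact. The three pipes exit in the order~$r,q,p$. By~(G2), pipe~$q$ starts weakly south of the first cell of~$p$ and weakly west of that of~$r$, hence weakly southwest of~$c$. It ends weakly east of the last cell of~$r$ and weakly north of that of~$p$, hence weakly northeast of~$c$. As it avoids~$c$, it passes northwest or southeast of~$c$. By Lemma~\ref{lem:hook}, it cannot lie between~$p$ and~$r$ in~$\pi$.
\end{proof}

\section{The lattice of strongly acyclic pipe dreams}
\label{sec:lattice}

Throughout this section, $F$ is any alternating shape and~$\omega\in\fS_n$ is any permutation sortable on~$F$.

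\subsection{The partition into linear extensions}

\begin{theorem}[{\cite[Thm.~2.1]{Cartier}}]\label{thm:partition}
Each~$\pi\leqslant\omega$ is compatible with exactly one element of~$\Pi_F(\omega)$. Equivalently, the sets~$\lin(P)$ for~$P\in\Sigma_F(\omega)$ partition~$[\id,\omega]$.
\end{theorem}

We reduce to~$\pi=\omega$, where the argument is the usual one for greedy pipe dreams (see \cite{PilaudPocchiola}).

\begin{proof}
If~$UpqV\lessdot UqpV\leqslant\omega$, then~$p$ and~$q$ cross in every element of~$\Pi_F(\omega)$. By Lemma~\ref{lem:swap}, applied in both directions, $P\mapsto P^{qp}$ is a bijection from the elements compatible with~$UpqV$ to those compatible with~$UqpV$. The number of compatible pipe dreams is thus constant on~$[\id,\omega]$, and we may take~$\pi=\omega$.

Define the \emph{weight} of a pipe dream as the sum of~$x+y$ over its crosses~$(x,y)$, and choose~$P\in\Pi_F(\omega)$ of least weight. If it had a contact~$p\to q$ with~$q$ before~$p$ in~$\omega$, these pipes would cross later by~(S2), and flipping the contact would lower the weight. So~$P$ is compatible with~$\omega$.

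Conversely, sweep any element of~$\Pi_F(\omega)$ compatible with~$\omega$, and let~$p$ and~$q$ enter an inner cell from the west and the south. If~$p$ comes before~$q$ in~$\omega$, the cell is a contact by~(S2). Otherwise it is a cross by compatibility. Each cell is thus determined by the earlier ones, which proves uniqueness.
\end{proof}

\subsection{The lattice congruence}

Write~$\pi\equiv_{F,\omega}\pi'$ when~$\pi$ and~$\pi'$ lie in the same set~$\lin(P)$. Here is the main theorem.

\begin{theorem}[{\cite[Thm.~2.4]{Cartier}}]\label{thm:main}
The equivalence relation~$\equiv_{F,\omega}$ is a lattice congruence of~$[\id,\omega]$.
\end{theorem}

We will apply the following test. It is \cite[Lem.~2]{Gratzer}, except that the hypothesis that classes are intervals is weakened to condition~(1).

\begin{lemma}\label{lem:local}
An equivalence relation~$\equiv$ on a finite lattice is a congruence provided that:
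\begin{enumerate}
\item[(1)] each class is order convex and induces a connected subgraph of the Hasse diagram;
\item[(2)] if~$x\equiv y$ and the distinct elements~$y,z$ both cover~$x$ (resp.\ are both covered by~$x$), then~$z\equiv y\vee z$ (resp.\ $z\equiv y\wedge z$).
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that~$x\equiv y$ and~$x\leqslant y,z$ imply~$z\equiv y\vee z$, and argue by downward induction on~$x$. This is clear if~$x=y$ or~$x=z$. Otherwise choose~$x\lessdot y'\leqslant y$ and~$x\lessdot z'\leqslant z$. By convexity~$x\equiv y'\equiv y$. Hence
\[
z'\equiv y'\vee z'\equiv y\vee z'.
\]
The first step is~(2), or is trivial if~$y'=z'$, and the second is the claim for the triple~$(y',\,y,\,y'\vee z')$. The claim for the triple~$(z',\,y\vee z',\,z)$ now gives~$z\equiv y\vee z$.

For an arbitrary~$z$, the claim for~$(x,\,y,\,x\vee z)$ gives~$x\vee z\equiv y\vee z$ whenever~$x\lessdot y$ and~$x\equiv y$. By connectedness, this holds for all~$x\equiv y$. The argument for meets is dual.
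\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition~(1) holds for the linear extensions of any directed graph. Indeed, if~$\pi\leqslant\sigma\leqslant\pi'$, then a pair of letters ordered alike in~$\pi$ and~$\pi'$ is so ordered in~$\sigma$, which gives convexity. If~$\pi\neq\pi'$ are linear extensions, two adjacent letters of~$\pi$ appear in the opposite order in~$\pi'$. No arc joins them, so exchanging them yields a linear extension that disagrees with~$\pi'$ on fewer pairs. This gives connectedness.

For condition~(2), let~$\pi\tau_i\neq\pi\tau_j$ both cover~$\pi$, or both be covered by~$\pi$, in~$[\id,\omega]$. Let~$\sigma\leqslant\omega$ be their join or their meet accordingly. We assume that~$\pi,\pi\tau_i\in\lin(P)$ and show that~$\pi\tau_j\equiv_{F,\omega}\sigma$. Two letters ordered differently in~$\pi$ and~$\sigma$ form an inversion of~$\omega$, so the corresponding pipes cross.

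\emph{The square: $|i-j|>1$.} Let~$pq$ be the factor of~$\pi$ in positions~$j,j+1$. It occupies the same positions in~$\pi\tau_i$. By Lemma~\ref{lem:swap}, both~$\pi\tau_j$ and~$\pi\tau_i\tau_j=\sigma$ lie in~$\lin(P^{qp})$.

\emph{The hexagon: $|i-j|=1$.} Here~$\pi=UpqrV$ and~$\sigma=UrqpV$, with~$p<q<r$ or~$p>q>r$. By Lemma~\ref{lem:three}, there is no contact between~$p$ and~$r$ in~$P$.
\begin{itemize}
\item If~$\pi\tau_i=UqprV$, then~$UqrpV$ is also compatible with~$P$. Apply Lemma~\ref{lem:swap} to the factor~$qr$ of~$\pi$ and of~$UqrpV$: both~$\pi\tau_j$ and~$\sigma$ lie in~$\lin(P^{rq})$.
\item If~$\pi\tau_i=UprqV$, then~$UrpqV$ is also compatible with~$P$. Apply Lemma~\ref{lem:swap} to the factor~$pq$ of~$\pi$ and of~$UrpqV$: both~$\pi\tau_j$ and~$\sigma$ lie in~$\lin(P^{qp})$.
\end{itemize}
The theorem now follows from Lemma~\ref{lem:local}.
\end{proof}

\begin{rem}
Congruence classes of a finite lattice are intervals, so we recover as a consequence that the classes~$\lin(P)$ are intervals. The \emph{acyclic order} of \cite{Cartier} sets~$P\leqslant P'$ when some element of~$\lin(P)$ is below some element of~$\lin(P')$. This is the order of the quotient by~$\equiv_{F,\omega}$. Hence it makes~$\Sigma_F(\omega)$ a lattice, and the map~$\ins_{F,\omega}$ sending~$\pi\leqslant\omega$ to its compatible pipe dream is a surjective lattice morphism.
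\end{rem}

\section{Complete shapes}
\label{sec:complete}

An alternating shape is \emph{complete} when~$\omega_0=n\cdots21$ is sortable on it.

\begin{theorem}[{\cite[Thms.~3.2 and~3.3]{Cartier}}]\label{thm:complete}
Let~$F$ be complete and~$P\in\Pi_F(\omega)$. For each noninversion~$(p,q)$ of~$\omega$, the graph~$P^\#$ contains a directed path from~$p$ to~$q$. In particular, if~$P$ is acyclic, then it is strongly acyclic.
\end{theorem}

We need one more operation. \emph{Uncrossing} two pipes, that is, replacing their cross by a contact, makes them trade their final portions and so exchanges them in the exit permutation. If we start from a reduced pipe dream and the length of the exit permutation drops by exactly one, the result is reduced by~(S1). Descending from~$\omega_0$ along covers, we see that every permutation is sortable on a complete shape.

The theorem will follow from the next statement, whose analogue for Coxeter groups is in \cite{BCCP}. Its proof uses three standard properties of the length \cite{BjornerBrenti}: it is subadditive, it increases when the two values of a noninversion are exchanged, and~$\pi\leqslant\sigma$ if and only if~$\ell(\sigma)=\ell(\pi)+\ell(\pi^{-1}\sigma)$.

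\begin{prop}\label{prop:below}
If~$F$ is complete and~$\pi$ is compatible with some~$P\in\Pi_F(\omega)$, then~$\pi\leqslant\omega$.
\end{prop}

\begin{proof}
We use induction on~$\ell(\pi)$, the case~$\pi=\id$ being clear. Write~$\pi=UqpV$ with~$p<q$, and let~$\rho=UpqV$. If~$(p,q)\in\inv(\omega)$, then~$\rho$ is compatible with~$P^{pq}$ by Lemma~\ref{lem:swap}. So~$\rho\leqslant\omega$ by induction, and hence~$\pi\leqslant\omega$.

It remains to rule out that~$(p,q)$ is a noninversion of~$\omega$. In that case, (S2) forbids a contact~$q\to p$ in~$P$, and~$\pi$ forbids a contact~$p\to q$. Thus~$\rho$ is compatible with~$P$, and~$\rho\leqslant\omega$ by induction. Exchanging~$p$ and~$q$ in~$\omega$ gives~$\omega'=\pi\rho^{-1}\omega$, and
\[
\ell(\omega)<\ell(\omega')\leqslant\ell(\pi)+\ell(\rho^{-1}\omega)=\ell(\omega)+1.
\]
Therefore~$\ell(\omega')=\ell(\omega)+1$ and~$\rho\leqslant\pi\leqslant\omega'$. By Theorem~\ref{thm:partition}, some element of~$\Pi_F(\omega')$ is compatible with~$\rho$. Uncrossing~$p$ and~$q$ in it gives~$R\in\Pi_F(\omega)$. All contacts of~$R$ between these two pipes point from~$p$ to~$q$ by~(S2), and the other contacts have changed at most by exchanging~$p$ and~$q$. So~$R$ is compatible with~$\rho$, and~$R=P$ by Theorem~\ref{thm:partition}. This is impossible, since~$R$ has a contact between~$p$ and~$q$ and~$P$ has none.
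\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let~$A$ consist of~$q$ and the pipes with a path to~$q$ in~$P^\#$, and let~$B$ be its complement. Then~$P$ has no contact pointing from~$B$ to~$A$. Choose~$R\in\Pi_F(\omega)$ of least weight with this property. Flips between two pipes of~$A$, or between two pipes of~$B$, preserve the property. As in the proof of Theorem~\ref{thm:partition}, it follows that the contacts of~$R$ within~$A$ and within~$B$ respect the order of~$\omega$.

Hence~$R$ is compatible with the permutation~$\pi$ that lists first~$A$ and then~$B$, each in the order of~$\omega$. By Proposition~\ref{prop:below} we have~$\pi\leqslant\omega$, so~$p$ comes before~$q$ in~$\pi$, and therefore~$p\in A$. The last assertion follows because~$P^\#$ and~$P^\natural$ have the same transitive closure.
\end{proof}

\end{document}
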